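# Many-body procedure for any number of retarded photons: A convergent merger of quasidegenerate perturbation theory with QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindgren, Salomonson and Hedendahl combined all-order electron correlation with one retarded photon at a time, using a Bloch equation in photon Fock space. Here that equation is solved with no restriction on the number of photons. The soft-photon cloud is factored out of the wave operator, which gives connected equations free of infrared divergences. We treat any number of electrons in a finite basis, coupled to the full continuum of massless transverse photons. It is proved that the equations can be solved by iteration and yield normalizable eigenstates, with excited states appearing as resonances. Retaining at most $n$ simultaneous photons changes the effective Hamiltonian by at most $\Delta q^{n+1}/3$. Here $\Delta$ is the gap around the model space and $q$ is an explicit parameter proportional to the fine-structure constant. The hypotheses are an explicit weak-coupling bound and the exclusion of certain coincidences among the complex levels. The unperturbed splitting within the model space may be arbitrarily small. Ultraviolet renormalization is not treated.

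## I. Introduction

Many-body perturbation theory (MBPT) handles closely spaced levels by collecting them in a model space and solving a Bloch equation for the wave operator [1]. An instantaneous interaction can then be included to all orders. The interactions of quantum electrodynamics (QED) are retarded, and the usual methods evaluate them one order at a time [2], which is inefficient when electron correlation is strong.

Lindgren, Salomonson and Hedendahl (LSH) [3] joined the two approaches. They derived an all-order expansion in folded terms and a Bloch equation in photon Fock space, and they reduced the latter to working equations with at most one uncontracted photon. Radiative effects were later added, again with a single retarded photon [4]. Related programs start from the Bethe–Salpeter equation [5] or from an effective action [6]. These constructions are formal. They do not show that the complete equations have a solution, and they do not bound the effect of the omitted photons.

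The obstacle is that no gap separates a model state from the same state accompanied by soft photons. For a degenerate level, the $n$ times folded one-photon term has the denominator $\omega^{n+1}$. If the level has a magnetic moment, the photon integral behaves as $\int_0\omega^{2-n}d\omega$ and diverges for $n\ge3$. The folded expansion therefore cannot be used term by term.

Rigorous results exist for single levels, beginning with the renormalization analysis of Bach, Fröhlich and Sigal [7]. For nondegenerate levels they extend to the infrared behavior $\omega^{-1/2}$ of the Coulomb-gauge coupling [8,9]. Abdesselam obtained an explicit radius of convergence for the ground state of a two-level atom [10].

The closest results are those of Hasler and Lange. They treat a degenerate level when symmetry keeps it degenerate [11], and the ground state when its degeneracy is lifted in second order [12]. Both theorems require the coupling $G$ to satisfy $\int dk\,|G|^2\omega^{-2-2\mu}<\infty$ for some $\mu>0$, which the untransformed Coulomb-gauge coupling violates. Resonances of a split level and splittings of higher order are suggested as extensions in Ref. [12].

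In this paper we construct the effective Hamiltonian and the wave operator of an entire quasidegenerate model space, with the Coulomb-gauge coupling and with error bounds at every photon number. To our knowledge this has not been done before.

Several ingredients are borrowed. Solving for the logarithm of a wave function by contraction is the Kirkwood–Thomas method for spin systems, in the form given by Datta and Kennedy [13]. Our factorization is a matrix analogue of soft-photon exponentiation [14] and of the photonic coupled-cluster ansatz [15]. The product of amplitudes is Ruelle's [16]. Energy denominators containing an effective Hamiltonian occur in Ref. [17], and Ref. [8] uses symmetry to remove the leading infrared term. The new elements are a closed equation for the matrix logarithmic derivative of the photon cloud and a norm that controls it.

Section II sets up the Bloch equation, and Sec. III brings it into connected form. The estimates are derived in Sec. IV, and the main result is stated and proved in Sec. V. Technical points are collected in four appendices.

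## II. Many-body perturbation theory in photon Fock space

### A. Hamiltonian and model space

Let $H_e$ be the Hermitian matrix of the Dirac–Coulomb Hamiltonian in a finite basis. Its resolvents contain the Coulomb interaction to all orders, whether or not it crosses a photon line. The full Hamiltonian is $H=H_0+H'$, with

$$
H_0=H_e+\zeta\!\int\! dk\,\omega(k)\,a^\dagger(k)a(k),\qquad
H'=\int\! dk\,\big[G(k)a^\dagger(k)+\tilde G(k)a(k)\big].\tag{1}
$$

The factor $\zeta=e^{-i\vartheta}$, with $0\le\vartheta<\pi/4$, comes from complex rotation of the photon momenta. For $\vartheta=0$ we have $\tilde G=G^\dagger$. For $\vartheta>0$ the eigenvalues of $H$ define the positions and widths of the excited levels [7]. Each photon mode is either even or odd under inversion (Appendix A). We call an operator *invariant* if it commutes with rotations and inversion. A *multiplet* is an irreducible subspace under these symmetries.

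The model space is spanned by $d$ eigenvectors of $H_e$ of the same parity, whose energies lie at least $\Delta>0$ from all other eigenvalues of $H_e$. The projectors $P$ and $Q=1-P$ act on the electrons only, and $H_P=PH_eP$.

We write $|\cdot|$ for the operator norm and choose $g(k)>0$ with $|G(k)|,|\tilde G(k)|\le g(k)$. Put $m(k)=\max(1,\Delta/\omega)$ for even modes and $m(k)=\max(1,\Delta/\omega)^{1/2}$ for odd modes. Apart from symmetry, we use only that $\int g^2dk$ and

$$
I=\int dk\,\frac{g^2m}{\omega},\qquad
M=\sup_{s>0}\frac1s\int_{\omega\le s}dk\,g^2m^2\tag{2}
$$

are finite. This is verified in Appendix A. Both $I$ and $M$ are proportional to the squared charge $e^2$.

### B. Wave operator and Bloch equation

For a list of modes $K=(k_1,\dots,k_n)$, write $\int dK=\sum_n\frac1{n!}\int dk_1\cdots dk_n$ and $\omega(K)=\sum_i\omega(k_i)$. We consider series

$$
X=\int dK\,X(K)\,a^\dagger(k_1)\cdots a^\dagger(k_n)
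$$

with symmetric, matrix-valued amplitudes. Products, photon absorption and photon energy act as

$$
(XZ)(K)=\sum_{L\subset K}X(L)Z(K\setminus L),\quad
(\partial_kX)(K)=X(k,K),\quad
(\hat\omega X)(K)=\omega(K)X(K).\tag{3}
$$

Both $\partial_k$ and $\hat\omega$ obey the product rule. For a family of series $A_k$, such as $\partial_kX$, the mode $k$ is counted among the photons. Thus $\hat\omega$ multiplies $A_k(K)$ by $\omega(k)+\omega(K)$.

Let $B=\int dk\,G(k)a^\dagger(k)$. For a series applied to the photon vacuum,

$$
H_0X=(H_e+\zeta\hat\omega)X,\qquad H'X=BX+\int dk\,\tilde G(k)\,\partial_kX .
$$

The Fock-space Bloch equation of LSH for $\Omega=\Omega P$ reads

$$
\Omega H_P-H_0\Omega=H'\Omega-\Omega V_{\rm eff},\qquad P\Omega(\emptyset)=P.\tag{4}
$$

Equivalently, $H\Omega=\Omega H_{\rm eff}$ with $H_{\rm eff}=H_P+V_{\rm eff}$. LSH normalize on an uncorrelated model space $P_0$. Their operators are $\Omega S^{-1}$ and $SH_{\rm eff}S^{-1}$, provided that $S=P_0\Omega(\emptyset)$ is invertible between the two model spaces.

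### C. Resolvents

At total photon energy $\omega$, and for an operator $h$ on the model space, we define two resolvents:

$$
\begin{aligned}
X=\Gamma Z&\iff XH_P-(H_e+\zeta\omega)X=QZ, &&X=QXP,\\
X=R_hZ&\iff Xh-(h+\zeta\omega)X=Z, &&X=PXP .
\end{aligned}\tag{5}
$$

We fix $\kappa\ge1$ such that $|\Gamma|\le\kappa/\max(\Delta,\omega)$ and $|R_{H_P}|\le\kappa/\omega$. For $\vartheta>0$, any $\kappa\ge\sqrt d/\sin\vartheta$ will do. This follows by comparison with the Hilbert–Schmidt norm, since $|x-\zeta\omega|\ge\sin\vartheta\,\max(|x|,\omega)$ for real $x$. If the model space is the lowest eigenspace of $H_e$, we may take $\vartheta=0$ and $\kappa=1$.

An invariant operator $h$ is called *admissible* if

$$
|R_h|\le\kappa/\omega\qquad\text{for all }\omega>0.\tag{6}
$$

For sufficiently large $\kappa$, this holds whenever $h$ is diagonalizable and none of its eigenvalues lies on the rotated continuum $z+\zeta\omega$, $\omega>0$, of another eigenvalue $z$.

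## III. Connected Bloch equations for instantaneous and retarded interactions

### A. Factorization of the wave operator

The photon cloud of the model space is $U=P\Omega$. Since $U(\emptyset)=P$, it is invertible as a formal series, and we can write

$$
\Omega=\Xi U,\qquad \Xi=P+\chi,\qquad \chi=Q\chi P,\qquad A_k=(\partial_kU)U^{-1}.\tag{7}
$$

We introduce the connected reaction operator $Y=(H'\Omega)U^{-1}$, its model-space part $W=PY$, and $W^+=W-W(\emptyset)$. The product rule gives

$$
H\Omega=(H_e\Xi+\zeta\hat\omega\chi+Y)U+\zeta\,\Xi\,\hat\omega U .
$$

We equate this to $\Xi Uh$. The $P$ projection is

$$
Uh-\zeta\hat\omega U=(H_P+W)U.\tag{8}
$$

Its zero-photon component is $h=H_P+W(\emptyset)$, and its other components are

$$
U=P+R_h(W^+U).\tag{9}
$$

In the $Q$ projection we insert Eq. (8) and cancel $U$, which leaves $(H_e+\zeta\hat\omega)\chi+QY=\chi(H_P+W)$.

To eliminate $U$, we write Eq. (8) as $\zeta\hat\omega U+[h,U]=-W^+U$ and apply $\partial_k$. This gives

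$$
\big(\zeta\hat\omega A_k+[h,A_k]\big)U-A_kW^+U=-(\partial_kW)U-W^+A_kU .
$$

Again $U$ cancels, and we obtain the closed system

$$
\boxed{\begin{aligned}
\chi&=\Gamma\,(Y-\chi W),\\
A_k&=R_h\big(\partial_kW+[W^+,A_k]\big),\\
Y&=B\,\Xi+\int dk\,\tilde G(k)\big(\partial_k\chi+\Xi A_k\big),\\
h&=H_P+W(\emptyset).
\end{aligned}}\tag{10}
$$

Conversely, given a solution of Eqs. (10), define $U$ by Eq. (9), which is a recursion in the photon number. Then $(\partial_kU)U^{-1}$ and $A_k$ obey the same recursion, namely the second line of Eqs. (10), so they are equal. The steps above can therefore be reversed, and $\Omega=\Xi U$ solves Eq. (4) with $H_{\rm eff}=h$. The absolute convergence of the integrals is shown in Sec. IV.

### B. The $n$-photon equations

The *$n$-photon equations* are obtained from Eqs. (10) by deleting all components of $Y$, $\chi$ and $A$ with more than $n$ photons.

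For $n=1$ the independent unknowns are $\chi(\emptyset)$, $\chi(k)$ and the $d\times d$ matrices $A_k(\emptyset)$ and $h$. As in the LSH scheme, one set of correlated functions is needed for each photon mode. For $n\ge2$ the equations also generate the irreducible diagrams with overlapping photons, which the working equations of LSH omit.

## IV. Solution of the connected equations

### A. Norms

To each odd photon in a list $K$ we assign one copy of the number $\max(1,\Delta/\omega)^{1/2}$, and to each even photon two copies. Let $m(K)$ be the product of the *two largest* of these numbers, missing factors being 1. For one photon this agrees with $m(k)$. A list is called even if it contains an even number of odd photons.

Given a weight $w(k)>0$, put $w(K)=\prod_iw(k_i)$ and define, for series and for families,

$$
\|X\|=\int dK\,w(K)|X(K)|,\qquad \|A\|=\int dk\,g(k)\int dK\,w(K)|A_k(K)|.
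$$

The stronger norms $\|X\|_*$ and $\|A\|_*$ contain the additional factors $m(K)$ and $m(k,K)$, respectively. We set

$$
q=\frac{128\kappa^2I}{\Delta},\qquad y=\frac{\Delta}{8\kappa},\qquad w_0=\frac{8\kappa g}{\omega},\qquad r_n=\frac{\Delta}{3\kappa}\,q^{n+1},\tag{11}
$$

and assume $q\le1/2$. We allow any weight such that

$$
w\ge t\,w_0\ \text{ for some }t\ge1,\qquad \int dk\,g\,m\,w\le y/2.\tag{12}
$$

Since $\int gmw_0\,dk=qy/2$, both $w_0$ and $w_0/q$ are allowed. The second condition gives $\|B\|_*\le y/2$.

The following rules are proved in Appendix B. Both norms are submultiplicative, and in both norms

$$
\Big\|\int dk\,\tilde G(k)A_k\Big\|\le\|A\|,\qquad \|\partial X\|\le\frac{\|\hat\omega X\|}{8\kappa t}.\tag{13}
$$

If $X$ is supported on nonempty even lists, then

$$
\Delta\|\hat\omega^{-1}(XZ)\|\le\|X\|_*\|Z\|.\tag{14}
$$

If both $X$ and $Z$ are supported on such lists, then

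$$
\Delta\|\hat\omega^{-1}(XZ)\|_*\le\|X\|_*\|Z\|_*.\tag{15}
$$

In all these products the order may be reversed, and one factor may be a family. Rule (15) takes the place of the missing gap.

### B. Solution at fixed effective Hamiltonian

Let $h$ be admissible. We call $Y=YP$ *small* if it is invariant and $\|Y\|_*\le y$. Because the model space has one parity, $W$ is then supported on even lists. By recursion the same holds for $A$.

The first two lines of Eqs. (10) are linear in $\chi$ and $A$. Since $\kappa y/\Delta=1/8$, the map $\chi\mapsto\Gamma(\chi W)$ has norm at most $1/8$. By Eq. (15), the map $A\mapsto R_h[W^+,A]$ has norm at most $1/4$ on even families. Both lines are therefore solved by geometric series, and

$$
\|\chi\|_*\le\tfrac18(1+\|\chi\|_*),\qquad
\|\hat\omega\chi\|_*\le\kappa y(1+\|\chi\|_*),\qquad
\|A\|_*\le\frac y{8t}+\tfrac14\|A\|_* .
$$

Hence $\|\chi\|_*\le1/7$, $\|\partial\chi\|_*\le y/(7t)$ and $\|A\|_*\le y/(6t)$.

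Denote the right-hand side of the third line by $\mathcal F(Y,h)$. Its two parts satisfy

$$
\|B\Xi\|_*\le\frac{4y}7,\qquad
\Big\|\int dk\,\tilde G(\partial_k\chi+\Xi A_k)\Big\|_*\le\frac y{7t}+\frac87\,\frac y{6t}=\frac y{3t}.\tag{16}
$$

The sum is at most $19y/21$, and all the operations preserve invariance. Thus $\mathcal F(Y,h)$ is small.

Next we compare two pairs $(Y,h)$ and $(Y',h')$ in the weaker norm, denoting differences by $\delta$. We have $\delta\chi=\Gamma J$, where $J=\delta Y-\delta\chi\,W-\chi'\delta W$. It follows that $\|J\|\le\frac87\|\delta Y\|+\frac18\|J\|$, and so

$$
y\|\delta\chi\|\le\tfrac8{49}\|\delta Y\|,\qquad \|\partial\,\delta\chi\|\le\tfrac8{49}\|\delta Y\| .
$$

Subtraction of the two equations for $A$ gives

$$
\delta A=R_h\big(\partial\,\delta W+[W^+,\delta A]+[\delta W^++\delta h,\,A']\big).
$$

We use Eq. (14), placing the stronger norm on $W^+$ and $A'$, and find

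$$
\|\delta A\|\le\tfrac18\|\delta Y\|+\tfrac14\|\delta A\|+\tfrac1{24}\big(\|\delta Y\|+|\delta h|\big).
$$

Thus $\|\delta A\|\le\frac29\|\delta Y\|+\frac1{18}|\delta h|$. Collecting the terms,

$$
\|\delta\mathcal F\|\le\Big(\frac y2+\frac y6\Big)\|\delta\chi\|+\|\partial\,\delta\chi\|+\frac87\|\delta A\|
\le\frac{232}{441}\|\delta Y\|+\frac{28}{441}|\delta h| .\tag{17}
$$

By Fatou's lemma, the small series form a complete set in the weaker norm. The equation $Y=\mathcal F(Y,h)$ therefore has exactly one small solution, reached by iteration from $Y=0$. The iterates do not depend on $w$, so the solution is the same for every allowed weight.

This solution defines a function $F(h)=H_P+W(\emptyset)$. Since $28/209<1/7$, Eq. (17) yields

$$
|F(h)-F(h')|\le\tfrac17|h-h'|.\tag{18}
$$

Deleting components cannot increase any of the norms. All these statements consequently hold also for the maps $\mathcal F_n$ and $F_n$ of the $n$-photon equations.

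### C. Truncation and expansion in the charge

Let $Y$ be the untruncated solution. Every term of $\mathcal F(Y,h)-\mathcal F_n(Y,h)$ is of one of two kinds. Either it comes from $B\Xi$ and carries at least $n+1$ photons, or it comes from the integral and carries at least $n$ photons after the absorption.

We apply the termwise bounds (16) with $w=w_0/q$ and $t=1/q$. Returning to $w_0$ gains a factor $q$ for each photon, so that

$$
\|\mathcal F(Y,h)-\mathcal F_n(Y,h)\|\le\tfrac47yq^{n+1}+\tfrac13yq\cdot q^n=\tfrac{19}{21}yq^{n+1}.
$$

Division by $1-232/441$ bounds the distance between the two fixed points. Therefore

$$
|F(h)-F_n(h)|\le\tfrac{21}{11}yq^{n+1}\le\tfrac67r_n.\tag{19}
$$

Now take $w=w_0$ and replace $G$ by $sG$, keeping $\tilde G$ fixed. After rescaling $a^\dagger$, this amounts to replacing $e^2$ by $se^2$. The estimates involve $G$ only through $\|B\|_*\le y/2$, so they hold for complex $|s|\le1/q$. The iterates are analytic in $s$ and converge uniformly. Hence $W(\emptyset)$ is analytic, is bounded by $y$, and vanishes at $s=0$. Cauchy's estimate and Schwarz's lemma give, at $s=1$,

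$$
F(h)=H_P+\sum_{n\ge1}V^{(n)}(h),\qquad |V^{(n)}(h)|\le yq^n,\qquad |F(h)-H_P|\le yq,\tag{20}
$$

where $V^{(n)}$ is proportional to $e^{2n}$ at fixed $h$. The first term is

$$
V^{(1)}(h)=\int dk\,P\tilde G(k)\big[\Gamma(G(k)P)+R_h(PG(k)P)\big].
$$

Only even modes contribute to $PGP$, and for them $1/\omega\le m/\Delta$. The resolvent identity gives $|R_h-R_{h'}|\le2\kappa^2|h-h'|/\omega^2$, and hence

$$
|V^{(1)}(h)-V^{(1)}(h')|\le\frac q{64}|h-h'|.\tag{21}
$$

The ordinary second-order effective Hamiltonian is $h_{\rm II}=H_P+V^{(1)}(H_P)$. If it is admissible, Eqs. (20) and (21) show that

$$
|F(h_{\rm II})-h_{\rm II}|\le\big(2+\tfrac1{64}\big)yq^2\le\tfrac67r_1.\tag{22}
$$

### D. Normalizability

Suppose that $h$ is admissible and $F(h)=h$. By Eq. (14), the map $U\mapsto R_h(W^+U)$ has norm at most $1/8$ in the weaker norm. Equation (9) then gives, for every allowed weight,

$$
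\|U-P\|\le\tfrac17,\qquad \|\Omega\|\le\tfrac{64}{49}<2,\qquad \|\hat\omega\Omega\|<\infty.\tag{23}
$$

All integrals in Eq. (4) thus converge absolutely for almost every $K$. It remains to show that $\|\Omega\|_2^2=\int dK\,|\Omega(K)|^2$ is finite. For this we assume

$$
q\,\kappa^2M/\Delta\le10^{-4}.\tag{24}
$$

We split $\Omega=\Omega_<+\Omega_>$ at the total photon energy $\Lambda=q\Delta$.

*Low energies.* Put $v=gm$. Choose sets of modes $S_1,\dots,S_n$ with $0<\int_{S_i}v<\infty$, and let

$$
u_i=\frac{y\,\mathbf 1_{S_i}}{4n\int_{S_i}v}.
$$

The weight $w_0+\sum_iu_i$ is allowed. In the bound $\|\Omega\|<2$ we keep only the $n!$ terms of the $n$-photon sector that contain each $u_i$ once. This gives

$$
\int_{S_1\times\dots\times S_n}|\Omega|\le2\,(4n/y)^n\prod_i\int_{S_i}v .
$$

Since the sets are arbitrary, $|\Omega(K)|\le2(4n/y)^n\prod_iv(k_i)$ almost everywhere.

As in Ref. [7], the restriction to low energies supplies a factorial. By Eq. (2), $\int dk\,v^2f(\omega)\le M\int_0^\infty f\,d\omega$ for every nonincreasing $f\ge0$. By induction, the integral of $\prod_iv(k_i)^2$ over $\omega(K)\le\Lambda$ is at most $(M\Lambda)^n/n!$. Using $n^n\le3^nn!$, we obtain

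$$
\|\Omega_<\|_2^2\le4\sum_n\Big(\frac{144M\Lambda}{y^2}\Big)^n=4\sum_n\Big(\frac{9216\,q\kappa^2M}{\Delta}\Big)^n<\infty .
$$

*High energies.* Equation (4) gives $\Omega_>=T\Omega_<+T\Omega_>$, where

$$
TX=(\Gamma+R_{H_P}P)\,\mathbf 1_{\hat\omega>\Lambda}\,(H'X-XV_{\rm eff}).
$$

The resolvent is bounded by $2\kappa/\omega$, and $|V_{\rm eff}|\le yq$. Take $w=w_0$. On series supported above $\Lambda$, the norm of $T$ with respect to $\|\hat\omega X\|$ is at most

$$
2\kappa\Big(\frac{3qy}{2\Lambda}+\frac1{8\kappa}\Big)=\frac58 .
$$

Consequently $\Omega_>=\sum_{j\ge1}T^j\Omega_<$.

The Cauchy–Schwarz inequality gives

$$
\Big\|\int dk\,\tilde G\,\partial_kX\Big\|_2\le\sqrt I\,\|\hat\omega^{1/2}X\|_2,\qquad
\|\hat\omega^{-1/2}BX\|_2\le\sqrt I\,\|X\|_2 .
$$

On series supported above $\Lambda$, the norm of $T$ with respect to $\|\hat\omega^{1/2}X\|_2$ is therefore at most

$$
4\kappa\sqrt{I/\Lambda}+\frac{2\kappa yq}{\Lambda}=\frac4{\sqrt{128}}+\frac14<1 .
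$$

The first term $T\Omega_<$ is finite in this norm, so the same series converges in it. The two limits agree almost everywhere. Thus $\Omega$ and $\hat\omega^{1/2}\Omega$ are square integrable.

Since $\int g^2dk<\infty$, the commutation relations show that $H'\Omega$ is square integrable. By Eq. (4), so is $\hat\omega\Omega$. Hence $\Omega$ maps the model space into the domain of $H$.

## V. Iterative procedure and results

The procedure consists in iterating $h\mapsto F(h)$, or $h\mapsto F_n(h)$, from a starting matrix $h_0$. In what follows, "small" refers to the weight $w_0$.

**Theorem.** *Assume $q\le1/2$ and $q\kappa^2M/\Delta\le10^{-4}$. Let $h_0$ be either $h_{\rm II}$, in which case put $j=1$, or the effective Hamiltonian of a small solution of the $j$-photon equations. Suppose that every invariant $h$ with $|h-h_0|\le2r_j$ is admissible. Then:*

*(a) Equations (10) have exactly one small solution with $h$ in this ball. Its effective Hamiltonian satisfies $|H_{\rm eff}-h_0|\le r_j$.*

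*(b) The operator $\Omega=\Xi U$ solves the Bloch equation (4) in Fock space. It maps every eigenvector of $H_{\rm eff}$ to a normalizable eigenvector of $H$ with the same eigenvalue.*

*(c) For every $n\ge j$, the $n$-photon equations have exactly one small solution with $h$ in the same ball. Its effective Hamiltonian satisfies*

$$
\boxed{\ \big|H_{\rm eff}^{[n]}-H_{\rm eff}\big|\le\frac{\Delta}{3\kappa}\Big(\frac{128\,\kappa^2I}{\Delta}\Big)^{n+1}\ }\tag{25}
$$

*The iterations from $h_0$ converge to these solutions, and each step reduces the error by a factor of at least seven.*

*(d) If the model space is a single multiplet, the admissibility hypothesis holds automatically. The energy is then a convergent power series in $e^2$, whose $n$th term is at most $\Delta q^n/(8\kappa)$ for $n\ge1$. For the lowest level, with $\vartheta=0$ and $\kappa=1$, its sum is the ground-state energy of $H$.*

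*Proof.* By Eq. (19) or (22), $|F(h_0)-h_0|\le6r_j/7$. By Eq. (18), $F$ is then a contraction of the ball of radius $r_j$ about $h_0$ into itself. Equation (18) also gives uniqueness in the larger ball, which proves (a).

Part (b) follows from Secs. III A and IV D. The map $\Omega$ is injective because $P\Omega(\emptyset)=P$.

Equation (19) gives $|F_n(H_{\rm eff})-H_{\rm eff}|\le6r_n/7$. Thus $F_n$ maps each of the balls of radii $r_n$ and $r_j$ about $H_{\rm eff}$ into itself. Both balls are admissible and the second contains $h_0$, which proves (c).

On a single multiplet, every invariant $h$ is a multiple of $P$ by Schur's lemma. Then $R_h=-1/(\zeta\omega)$ is independent of $h$, and Eq. (20) is the required series. The last assertion is proved in Appendix D. ∎

The hypothesis on $h_0$ can be tested on that $d\times d$ matrix alone. Suppose that $h_0=\sum_{a=1}^\ell z_aP_a$, where each spectral projector $P_a$ has one multiplet as its range, and put $p=\sum_a|P_a|$. Let all differences $z_b-z_a$ with $a\ne b$ have modulus at least $\gamma$ and make an angle of at least $\beta\in(0,\pi/2]$ with $\zeta$. Appendix C shows that the hypothesis holds if

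$$
\kappa\ge\frac{8\ell^2p^2}{\sin\beta},\qquad \gamma\ge\frac{16\,p\,r_j}{\sin\beta}.\tag{26}
$$

At fixed $p$ and $\beta$, the computed levels thus need only be separated by a constant times $e^{2j+2}$. Splittings that first appear beyond second order are accommodated by taking $j>1$.

As an example, let $H_P=E_0P+e^2D$, so that the unperturbed splitting is comparable to the QED shift. Exact degeneracy, $D=0$, is included. By Eq. (21), $h_{\rm II}=E_0P+e^2C+O(e^4)$ with a fixed matrix $C$. Suppose that $C$ has distinct eigenvalues on distinct multiplets and that none of their differences points along $\zeta$. Appendix C then gives an admissible ball with a radius of order $e^2$, whereas $r_1=O(e^4)$. The theorem therefore applies to the whole group of levels for all sufficiently small $e$.

## VI. Summary and outlook

The Fock-space Bloch equation has been rewritten in terms of connected amplitudes and solved for any number of overlapping retarded photons, with the Coulomb interaction included to all orders. No photon mass or infrared cutoff is introduced. The lowest member of the resulting sequence of approximations has one set of amplitudes per photon mode, like the LSH scheme. Each further photon improves the error bound by the factor $q$.

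The result has definite limits. The dimension of the basis does not enter the estimates explicitly, but $I$ and $M$ grow as the basis is enlarged, so the theorem does not reach renormalized QED in a complete basis. We have not treated model spaces of mixed parity, exceptional points of $H_{\rm eff}$, or a level lying on the rotated continuum of another. Nor have we excluded further resonances unrelated to the model space. Finally, the constants are conservative and have not been evaluated for any particular ion, and no numerical results are reported. The most important next step is to include the ultraviolet counterterms in Eqs. (10) in such a way that the estimates become uniform in the basis.

## Appendix A: Coulomb-gauge interaction

Take a finite set of Dirac spinors whose components are sums of polynomials times Gaussians centered on the nucleus, and whose span is closed under rotations and inversion. The electronic space may be the no-pair $N$-electron space. It may also be a sector of fixed charge in the fermionic Fock space, in which case virtual pairs are included.

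Let $\mathcal J(\mathbf k)$ be the normal-ordered one-body operator of $\boldsymbol\alpha\cdot\boldsymbol\varepsilon^*(\hat{\mathbf k})e^{-i\mathbf k\cdot\mathbf x}$, where $\boldsymbol\varepsilon$ is the polarization vector of positive helicity. Let $\Pi$ be the electronic parity. As modes $k=(\mathbf k,\pm)$ we take the normalized sum and difference of the positive-helicity photon $\mathbf k$ and its inverted image. Then, up to an overall sign,

$$
G(\mathbf k,\pm)=\frac{e}{2\sqrt{(2\pi)^3\omega}}\big[\mathcal J(\mathbf k)\pm\Pi\mathcal J(\mathbf k)\Pi\big],\qquad \Pi G\Pi=\pm G .
$$

Rotations act on these modes by rotating $\mathbf k$ and multiplying by a phase.

Since $\boldsymbol\alpha$ is odd, the odd modes couple through $\cos(\mathbf k\cdot\mathbf x)$ and the even modes through $\sin(\mathbf k\cdot\mathbf x)$. At small $\omega$ we may therefore take $g^2dk\propto\omega\,d\omega$ for odd modes and $g^2dk\propto\omega^3d\omega$ for even modes.

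Complex rotation replaces $G(\mathbf k)$ by $\zeta^{3/2}G(\zeta\mathbf k)$ and $G^\dagger(\mathbf k)$ by $\zeta^{3/2}G(\bar\zeta\mathbf k)^\dagger$, at fixed direction $\hat{\mathbf k}$. This preserves the symmetries and the powers at small $\omega$. At large $\omega$, all matrix elements are bounded by a polynomial times $\exp(-c\,\omega^2\cos2\vartheta)$ with $c>0$. Hence $\int g^2dk$, $I$ and $M$ are finite.

## Appendix B: Rules for the norms

We use the identities

$$
\int dK\sum_{L\subset K}f(L,K\setminus L)=\iint dK_1dK_2\,f(K_1,K_2),\qquad
\int dk\!\int dK\,f(k,K)=\int dK\sum_{k\in K}f(k,K\setminus k).
$$

All the numbers assigned to photons are at least 1, so

$$
m(K_1)\le m(K_1\cup K_2)\le m(K_1)m(K_2).
$$

This gives submultiplicativity and the first rule in Eq. (13). The second identity gives

$$
\|\partial X\|=\int dK\,w(K)|X(K)|\sum_{k\in K}\frac{g(k)}{w(k)} .
$$

By Eq. (12), the sum is at most $\omega(K)/(8\kappa t)$. The same argument applies with the factor $m(K)$, which completes the proof of Eq. (13).

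Now let $K=K_1\cup K_2$. Every number assigned to a photon of $K$ is at least $[\Delta/\omega(K)]^{1/2}$. A nonempty even list $K_1$ carries at least two numbers. Hence $\Delta/\omega(K)\le m(K_1)$, which proves Eq. (14).

If $K_2$ is also nonempty and even, then $m(K_1)m(K_2)$ is a product of four assigned numbers. The two largest of them form $m(K)$, and the product of the other two is at least $\Delta/\omega(K)$. Thus

$$
\frac{\Delta}{\omega(K)}\,m(K)\le m(K_1)\,m(K_2),
$$

which proves Eq. (15).

## Appendix C: Admissible effective Hamiltonians

We use the notation of Eq. (26). Let $h$ be invariant, with $|h-h_0|\le r\le\gamma\sin\beta/(8p)$. Since $|(z-h_0)^{-1}|\le p/\min_a|z-z_a|$, every eigenvalue of $h$ lies within $pr$ of some $z_a$.

On the circle $|z-z_a|=\gamma/4$, a geometric series gives $|(z-h)^{-1}|\le8p/\gamma$. The corresponding spectral projector $P_a'$ therefore has norm at most $2p$. It is invariant and varies continuously along the segment from $h_0$ to $h$, so its range remains a single multiplet. By Schur's lemma, $h=\sum_az_a'P_a'$, and

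$$
R_hZ=\sum_{a,b}\frac{P_a'ZP_b'}{z_b'-z_a'-\zeta\omega}.
$$

For $a\ne b$ we have $|z_b-z_a-\zeta\omega|\ge\sin\beta\,\max(\gamma,\omega)$. Passing to the primed values changes this by at most $2pr\le\frac14\gamma\sin\beta$. For $a=b$ the denominator has modulus $\omega$. All denominators thus have modulus at least $\frac12\omega\sin\beta$, and $|R_h|\le8\ell^2p^2/(\omega\sin\beta)$. Taking $r=2r_j$ gives the criterion (26).

## Appendix D: The ground state

Let $\vartheta=0$ and $\kappa=1$, and let the model space be the lowest eigenspace of $H_e$, assumed to be one multiplet. Then $H$ is self-adjoint and $H_{\rm eff}=EP$, where $E$ is an eigenvalue of $H$. We show that there is no spectrum below $E$.

Take $w=w_0$ and ${\rm Re}\,z<E$. For a vector-valued series $Z$, define

$$
\varphi=(\hat\omega+E-z)^{-1}U^{-1}PZ,\qquad \eta=(H_e+\hat\omega-z)^{-1}(Q-\chi)Z,\qquad \psi=\Omega\varphi+\eta .
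$$

From $H\Omega=E\Omega$ and the product rule,

$$
(H-z)\psi=Z+\int dk\,\tilde G(k)\,\Omega\,\partial_k\varphi+H'\eta .
$$

We have $\|U^{-1}\|\le7/6$ and $\|Q-\chi\|\le8/7$, and $H_e-E\ge7\Delta/8$ on the range of $Q$. By Eqs. (13) and (23), the last two terms together have norm at most

$$
\Big(\frac4{21}+\frac4{49}+\frac17\Big)\|Z\|\le\tfrac12\|Z\| .
$$

For $\|f\|<\infty$, the equation $(H-z)\psi=f$ is therefore solved by a geometric series. The solution is analytic in ${\rm Re}\,z<E$ and satisfies $\|(1+\hat\omega)\psi\|<\infty$.

Suppose in addition that $|f(K)|\le c\,w_0(K)$ for some constant $c$. Such vectors $f$ belong to Fock space and are dense in it. For large negative $z$, the Born series converges in $\|\cdot\|$ to $\psi$, and in Fock space to $(H-z)^{-1}f$. Hence $\langle f,\psi(z)\rangle$ continues $\langle f,(H-z)^{-1}f\rangle$ analytically to the whole half-plane. By Stieltjes inversion, the spectral measure of $f$ vanishes below $E$. Since these vectors are dense, $E$ is the bottom of the spectrum.
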